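\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\LARGE Mixed-mode oscillations in a three time scale\\[0.2cm]
phantom burster: a direct proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Krupa, Vidal, Desroches and Cl\'ement studied a model of GnRH secretion in which a slow FitzHugh--Nagumo oscillator drives a faster one. Their main theorem gives a unique attracting cycle, made of small oscillations, pulses and one surge, which persists through canard explosions. We prove a precise form of this theorem using differential inequalities and one fixed point argument in complex time. The proof needs no center manifolds, secondary canards or sectors of rotation, and it quotes no theorem on bifurcation delay. We quantify the informal hypotheses and correct one constant. One clause, the exponential narrowness of the canard windows, is obtained only under a transversality assumption.

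\medskip
\noindent\textbf{Keywords:} slow-fast systems, mixed-mode oscillations, limit cycles, canards, delayed Hopf bifurcation, GnRH secretion.

\noindent\textbf{AMS Classification:} 34C26, 34E13, 34E17, 92B05.

\section{Introduction}

A mixed-mode oscillation alternates between oscillations of very different amplitudes; see \cite{review} for a survey. In slow-fast systems, changes of pattern are usually mediated by \emph{canards}, solutions that follow a repelling branch of the critical manifold for some time \cite{BCDD}. The standard analysis blows up a folded singularity, constructs the secondary canards and the sectors of rotation between them \cite{W,KW}, and then adds a global return map \cite{BKW}.

Krupa, Vidal, Desroches and Cl\'ement \cite{KVDC} followed this route for the system
\begin{equation}\label{orig}
\begin{aligned}
\eps\delta\dot x&=-y+\lambda_3x^3+\lambda_1x, &\qquad \delta\dot X&=-Y+\mu_3X^3+\mu_1X,\\
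\delta\dot y&=a_0x+a_1y+a_2+cX, & \dot Y&=X+b_1Y+b_2,
\end{aligned}
\end{equation}
where $\lambda_3,\mu_3<0$ and $\lambda_1,\mu_1,a_i,c>0$. It models the secretion of GnRH \cite{CF,CV}. The \emph{Regulator} $(X,Y)$ drives the \emph{Secretor} $(x,y)$ through a surge, a pause with small oscillations, and a train of pulses. Theorem 1 of \cite{KVDC} asserts that this sequence is realized by a unique stable limit cycle, and describes two canard explosions that change its pattern. We know of no other proof.

We keep the central idea of \cite{KVDC}, that the contraction during the surge outweighs the expansion along canards. This comparison only requires an upper bound on the growth of perturbations, so the geometry of the sectors can be dropped. We obtain the bound from an energy inequality and three observations.
\begin{enumerate}
\item The difference between the speed of a solution and that of the singular canard satisfies a scalar linear equation. Its sign decides what happens at a fold. This is in the spirit of the magnifications of \cite{BCDD}.
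\item On a square in complex time, the harmonic oscillator has a right inverse whose norm is independent of the size of the square. This gives the delay in the pause. The use of complex paths for such problems is known from Neishtadt's work \cite{N} and from Callot's method, described in \cite{B}. The delay near a fold was treated in \cite{KW}.
\item The velocity solves the variational equation up to the derivative of the forcing, and the forcing has bounded variation. This controls the whole train of pulses at once. The underlying decomposition is classical for autonomous planar systems \cite{D}.
\end{enumerate}
Hastings and McLeod \cite{HM} have similarly replaced blow-up by classical arguments for a different oscillator.

Section \ref{s2} sets up the problem, states Theorem \ref{main}, and lists the differences from the statement in \cite{KVDC}. Section \ref{s3} treats the folds and the pause. Section \ref{s4} proves the theorem.

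\section{Phantom bursting on three time scales}\label{s2}

\subsection{The Regulator and the singular points of the Secretor}\label{s21}

Let $x_f=\sqrt{-\lambda_1/(3\lambda_3)}$. Measure $x,y,Y$ in the units $x_f$, $\lambda_1x_f$, $a_0/\lambda_1$, and use the time $s=a_0t/(\lambda_1\delta)$. After renaming the constants, which multiplies $\eps$ and $\delta$ by fixed factors, \eqref{orig} becomes
\begin{equation}\label{sys}
\begin{aligned}
\eps x'&=f(x)-y, &\qquad X'&=g(X)-Y,\\
y'&=x+ay+p, & Y'&=\delta(X+b_1Y+b_2).
\end{aligned}
\end{equation}
Here $f(x)=x-x^3/3$, $p=a_2+cX$, $a=a_1\lambda_1/a_0$, and $g$ is an odd cubic with knees at $\pm\gamma$. The upper and lower folds of $y=f(x)$ are $\pm(1,2/3)$.

As in \cite{KVDC}, the Regulator is a relaxation oscillator: we assume that $X+b_1g(X)+b_2$ has the sign of $X$ for $\gamma\le|X|\le2\gamma$. It is classical \cite{MR,KS} that, for small $\delta$, it then has a hyperbolic attracting cycle. This cycle converges in the Hausdorff distance to the loop formed by the arcs $\gamma\le|X|\le2\gamma$ of $Y=g(X)$ and two horizontal jumps. We place $(X,Y)$ on this cycle, so that the Secretor is a planar system with a forcing of period $T=O(1/\delta)$. The identity
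\begin{equation}\label{X2}
X''=g'(X)X'-\delta(X+b_1Y+b_2)
\end{equation}
shows that $X$ has one maximum $X_{\max}$ and one minimum $X_{\min}$ per period, and then that
\begin{equation}\label{BV}
\int_0^T(|p'|+|p''|)\,ds=O(1).
\end{equation}

The coefficient $a_1$ is assumed small in \cite{KVDC}. We require $a<1/3$; the numerical value used there is $a=0.03$. The function $h(x)=x+af(x)$ increases on $[-x_c,x_c]$, where $x_c=\sqrt{1+1/a}>2$. The middle singular point of the Secretor is $(e,f(e))$, where $e=e(X)\in(-x_c,x_c)$ solves $h(e)+p=0$. The function $e(X)$ is decreasing. Define $X_f$ by $e(X_f)=1$, and put
\[
P=\frac{p+h(1)}{\sqrt\eps}=\frac{c(X-X_f)}{\sqrt\eps}.
\]

\subsection{Constraints on the parameters}

Setting $\eps=0$ gives the reduced equation
\begin{equation}\label{red}
y=f(x),\qquad y'=h(x)-h(e).
\end{equation}
The constants measuring contraction and expansion are
\[
C_3=\int_\gamma^{2\gamma}\frac{h'(e)}{|f'(e)|}\,\frac{|g'(X)|\,dX}{X+b_1g(X)+b_2},
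\qquad
C_4=\int_{-1}^1\frac{f'(x)^2\,dx}{h(x)+h(1)}.
\]
We number the hypotheses as in \cite{KVDC}. The constants $\kappa_0>\kappa_1>0$ and $\eta\in(0,1)$ are fixed.
\begin{description}
\item[(H1)] $c(X_f-X_{\min})=\kappa\sqrt\eps$ with $\kappa_1\le\kappa\le\kappa_0$.
\item[(H2)] $e(-\gamma)>-1$.
\item[(H3)] $e(X)$ is defined up to and including $X=2\gamma$.
\item[(H4)] $e(\gamma)<-1$.
\item[(H5)] $2C_4/\eps\le(1-\eta)C_3/\delta$.
\end{description}
In \cite[\S4.3]{KVDC} it is also assumed that no canard occurs between the surge and the pause. We isolate the part of this assumption that concerns the lower fold.
\begin{description}
\item[(H6)] Let $X$ make the downward jump $X'=g(X)-g(\gamma)$. No solution of \eqref{red} on the left branch with $x(-\infty)=e(\gamma)$ reaches the fold at the very instant when $e=-1$.
\end{description}
It suffices for (H6) that $e'>1/8$ at that instant; for the parameters of \cite{KVDC}, $e'\approx5$. Indeed, suppose a solution arrives exactly then, at time $s_1$. By \eqref{red}, $m=\limsup_{s\uparrow s_1}(-1-x)/(s_1-s)$ satisfies $0<m\le(1-e'/m)/2$, which forces $e'\le1/8$.

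\medskip\noindent\textbf{Conventions.}
We always assume $\delta\le K_0\eps$ for a fixed $K_0$, as (H5) implies. The letters $C$ and $\nu$ denote positive constants, independent of $\eps$ and $\delta$, which may change from line to line. We argue along an arbitrary sequence of solutions with $\eps\to0$ and convergent parameters, passing to subsequences freely. By the usual argument by contradiction, the conclusions are then uniform.

\subsection{Trapping region and reduced dynamics}

Fix $R$ with $\max(2,|e(2\gamma)|)<R<x_c$. For a large constant $\Lambda$, the parallelogram
\[
\Omega=\{|x|\le R,\ |y+\Lambda\eps x|\le f(-R)-\Lambda\eps R\}
\]
is positively invariant. On its left side, $x'\ge0$. On its top side, $y-f(x)\ge\nu(x+R)$ because $R>2$, and therefore
\[
(y+\Lambda\eps x)'=h(x)-h(e)-(\Lambda-a)(y-f(x))<\big(C-(\Lambda-a)\nu\big)(x+R)\le0 .
\]
The other two sides follow from the symmetry $(x,y,p)\mapsto-(x,y,p)$. The node followed during the surge lies in the interior of $\Omega$, so every cycle with a surge lies in $\Omega$. We consider only solutions in $\Omega$.

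A \emph{perturbation} is a solution $U=(u,v)$ of the variational equation
\begin{equation}\label{var}
\eps u'=f'(x)u-v,\qquad v'=u+av .
\end{equation}
Put $\|U\|^2=\eps u^2+v^2$ and $f'_+=\max(f',0)$. Since $\frac12(\|U\|^2)'=f'(x)u^2+av^2$, we have the energy inequality
\begin{equation}\label{energy}
\|U\|'\le\big(f'_+(x)/\eps+a\big)\|U\| .
\end{equation}

The next lemma produces the discontinuous solutions of \cite{MR}. The origin of time may depend on $\eps$.

\begin{lemma}\label{limit}
Along a subsequence, $p$ and $y$ converge locally uniformly. The function $x$ converges pointwise, and uniformly on compact intervals where its limit is continuous. The limit obeys \eqref{red}, except for horizontal jumps from the closed middle branch to an open outer branch.
\end{lemma}

\begin{proof}
The functions $p$ and $y$ are uniformly Lipschitz, so we may assume that they converge. Suppose that $f(\ell)\ne y(s)$ in the limit. Near time $s$, the solutions can then cross the line $x=\ell$ only in the direction given by the sign of $f(\ell)-y(s)$. For each $s$ this applies to all but at most three values of $\ell$. Hence each vertical strip is crossed a bounded number of times in bounded time, and Helly's selection argument gives a pointwise limit with one-sided limits everywhere.

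The same one-way rule gives uniform convergence away from the jumps, excludes overshoot, and forces jumps to follow the sign of $f(x)-y$. Finally, $f(x)-y=\eps x'$ tends to zero as a distribution, which gives \eqref{red}.
\end{proof}

We call the limit a \emph{singular orbit}, and its maximal pieces on the open middle branch \emph{middle arcs}. Along a singular orbit, $y'$ has the sign of $x-e$. Thus an orbit that reaches a fold with $x\neq e$ jumps at once.

\subsection{Statement of the main theorem}

Fix a small $\rho>0$. A \emph{canard segment} is a maximal time interval, of length at least $\rho$, on which $|x|\le1-\rho$. It is a \emph{maximal canard} if it joins the two lines $x=\pm(1-\rho)$ with $|y-f(x)|\le\rho$ throughout. For a $T$-periodic orbit $\Gamma$, let $I(\Gamma)$ be the integral of $f'(x)\,ds$ over its canard segments.

A \emph{pulse} is a passage from $x>1$ to $x<-1$. During the pause, solutions wind around a reference solution $S=(x_S,y_S)$ that stays near the singular point (Lemma \ref{ref}). A \emph{turn} is the interval between two consecutive crossings of the half-line $\{x=x_S,\ y>y_S\}$. A \emph{small oscillation} is a turn on which $x\ge-1$. Let $N_p$ and $N_s$ be the numbers of pulses and small oscillations per period.

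\begin{theorem}\label{main}
Let the parameters other than $\eps,\delta$ range over a compact set on which the assumptions of \S\ref{s21}, (H2)--(H4) and (H6) hold. There is $\kappa_0>0$ with the following property. Given $\kappa_1,\eta,K_0$, take $\rho$ and then $\eps$ sufficiently small, and assume (H1) and $\delta\le K_0\eps$.
\begin{enumerate}
\item[(a)] There is an orbit $\Gamma$ in $\Omega$ that closes after a single period $T$. It consists of one surge, $N_s$ small oscillations and $N_p$ pulses, with $N_s$ and $N_p$ of order $1/\delta$.

\item[(b)] $\Gamma$ has at most three canard segments: one from the upper fold at each end of the pause, and one from the lower fold before the surge. Each contributes at most $C_4$ to $I(\Gamma)$.

\item[(c)] If
\begin{equation}\label{crit}
I(\Gamma)/\eps\le(1-\eta)C_3/\delta,
\end{equation}
then $\Gamma$ is an exponentially stable limit cycle of \eqref{sys} and attracts every solution in $\Omega$. In particular, it is unique. Condition \eqref{crit} follows from (H5) if, as assumed in \cite{KVDC}, no canard occurs between the surge and the pause. That assumption is not needed if (H5) holds with $3$ in place of $2$.

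\item[(d)] Along a path of parameters on which \eqref{crit} holds, $\Gamma$ varies continuously, and $(N_p,N_s)$ changes only through maximal canards. At the upper fold the change is $\pm(1,-1)$: a small oscillation becomes a pulse, or conversely. At the lower fold the change is $\pm(1,0)$. If only $a_2$ varies and $\kappa$ sweeps a fixed interval, each kind of change occurs at least $\nu/\delta$ times.

\item[(e)] At the start of a canard segment, the signed horizontal distance $\chi$ from $\Gamma$ to the repelling slow manifold satisfies $|\chi|\le \exp(-2\nu/\eps)$. Suppose that a parameter $\mu$ unfolds the canard transversally, in the weak sense that $|d\chi/d\mu|\ge \exp(-\nu/\eps)$. Then any interval of $\mu$ on which the segment persists has length at most $2\exp(-\nu/\eps)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Comparison with \cite[Theorem 1]{KVDC}.} The original statement is partly informal. Three points deserve attention.

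First, (H1) is written there as $X_{\min}\lesssim X_f$. The explanation given is that the singular point should remain a focus, which in our units means $\kappa<1$. We take $\kappa$ small but fixed.

Second, we require (H5) with an arbitrarily small margin $\eta$, and we correct its right side. The denominator printed in \cite{KVDC} is $h(x)+h(1)+2a_2$. It arises from using $-X_f$ for the value of $X$ at the lower fold, which is correct only if $a_2=0$. The resulting constant $\widetilde C_4$ is smaller than the true integral $C_4$ along a full middle arc from the upper fold. Under (H5) with $\widetilde C_4$, parts (a), (b) and (e) are unchanged. Part (c) then covers all cycles with $I(\Gamma)\le2\widetilde C_4$, including all those without canard segments. We do not claim uniqueness for the others.

Third, \cite{KVDC} asserts, without a separate argument, that the canard windows are exponentially small. We prove this only under the transversality condition in (e), which we do not verify for any specific parameter.

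\section{Local analysis near the folds}\label{s3}

\subsection{Passage through a fold}

Let $w=-x'$. When $e=1$, the reduced flow has speed
\[
w_0(x)=\frac{h(x)-h(1)}{x^2-1}.
\]
This function is smooth and bounded below by a positive constant on $(-1,R]$, and $w_0(1)=1/2$. Differentiating $\eps w=y-f(x)$ gives, for $q=w-w_0(x)$,
\begin{equation}\label{weq}
\eps w'=f'(x)q+\sqrt\eps P+\eps aw .
\end{equation}
Since $q'=w'+w_0'(x)w$ and $w=q+w_0$, it follows that
\begin{equation}\label{qeq}
\eps q'=\big(f'(x)+O(\eps)\big)q+\sqrt\eps P+O(\eps)\qquad(0\le x\le R).
\end{equation}
We also have $|q|\le C/\eps$ in this range. When $|P|\ge\nu$, equation \eqref{qeq} yields the following \emph{sign rule}. On a compact part of the open right branch, $q$ acquires the sign of $P$ in time $O(\eps|\log\eps|)$. Once $q$ has that sign, it keeps it as long as $x\ge0$.

\begin{lemma}\label{jump}
Suppose that a singular orbit reaches the upper fold along the right branch, and that $P\ge P_0\ge\nu$ near that instant, where $P_0$ may depend on $\eps$. Then the orbit jumps at once, and over this passage
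\[
\exp\Big(\frac1\eps\int f'_+(x)\,ds\Big)\le\frac{C}{\eps\sqrt{P_0}} .
\]
The same holds at the lower fold, with $(h(1)-p)/\sqrt\eps$ in place of $P$.
\end{lemma}

\begin{proof}
By the sign rule, $q>0$, and hence $w\ge\nu$, until $x=0$. Put $x_2=(x-1)/\sqrt\eps$. For $0\le x_2\le1$, equation \eqref{qeq} gives
\[
-(q+w_0)\,dq/dx_2\ge P_0/2-3q .
\]
While $q$ is below a small multiple of $\sqrt{P_0}$, this implies $-dq/dx_2\ge\nu\sqrt{P_0}$. Hence $q\ge\nu\sqrt{P_0}$ at $x=1$.

For $0\le x\le1$ we have $(\log q)'\ge f'(x)/\eps-C$. Since $q\le C/\eps$, the asserted bound holds on this part of the passage. It excludes a middle arc, and $w\ge\nu$ excludes a rest at the fold. So the singular orbit jumps at height $2/3$. Then $\eps w\ge1/2$ for $-1\le x\le0$, and this last part contributes a bounded factor. The lower fold is symmetric.
\end{proof}

A \emph{half-pulse} is a piece of solution that starts at $y=0$ on one outer branch, jumps as in Lemma \ref{jump}, and ends at $y=0$ on the other. Its duration lies between two positive constants. By \eqref{energy}, a perturbation grows by a factor at most $C/(\eps\sqrt{P_0})$ between any two of its instants.

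\subsection{The pause: statement of the result}

Put the origin of time at the instant when $X$ is decreasing and $P=\kappa$. Let
\[
k=-g'(-2\gamma)>0,\qquad
\beta=\frac ck\big(2\gamma-b_1g(\gamma)-b_2\big)>0,\qquad
\bar s=\frac{3\kappa\sqrt\eps}{\beta\delta}.
\]
Note that $\bar s\to\infty$. The reference solution $S$ will be defined on $[0,\bar s]$.

\begin{prop}\label{pause}
Let $\kappa_0$ be small, and fix a sufficiently small $r>0$. For a solution that performs half-pulses up to time $0$, there are times $0<s_{\rm in}<s_{\rm out}<\bar s$ with the following properties. The constants do not depend on $r$.
\begin{enumerate}
\item[(i)] $s_{\rm in}\le C$, and there is at most one middle arc in $[0,s_{\rm in}]$.
\item[(ii)] For $s_{\rm in}\le s\le s_{\rm out}$, we have $|x-1|\le C\sqrt\eps$ and $\|U(s)\|\le \exp(Cr/\delta)\|U(s_{\rm in})\|$.
\item[(iii)] Half-pulses resume within a bounded time after $s_{\rm out}$, following at most one middle arc. Moreover, $\bar s-s_{\rm out}\to\infty$.
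\item[(iv)] The number of small oscillations satisfies
\[
2\pi\beta\delta N_s=\int_{-\kappa}^{\kappa}\sqrt{1-P^2}\,dP+o(1).
\]
\end{enumerate}
\end{prop}

\subsection{Local form and delayed Hopf bifurcation}

\begin{lemma}\label{forcing}
Uniformly on $[0,\bar s]$,
\begin{equation}\label{Pform}
P(s)=-\kappa+2\kappa\exp(-ks)+\beta\delta s/\sqrt\eps+o(1).
\end{equation}
The function $P$ extends holomorphically to the square with diagonal $[0,\bar s]$. There $|P|+|P'|\le C\kappa$, with $C$ independent of $\kappa$.
\end{lemma}

\begin{proof}
On $[0,\bar s]$, $Y$ changes by $O(\sqrt\eps)$, so $(X,Y)=(-2\gamma,g(\gamma))+o(1)$. Equation \eqref{X2} therefore reads $p''=-(k+o(1))p'+(k\beta+o(1))\delta$. Integrating twice gives
\[
P(s)=\kappa-A\big(1-\exp(-ks)+o(1)\big)+\beta\delta s/\sqrt\eps+o(1),\qquad A=-P'(0)/k .
\]
Since $P\ge-\kappa$, the number $A$ is bounded. The first integration then gives $p'(\bar s)>0$. Thus $P$ attains its minimum $-\kappa$ in $[0,\bar s]$, which forces $A=2\kappa+o(1)$.

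Now continue $(X,Y)$ along the rays $|\arg s|\le\pi/4$. While it stays near $(-2\gamma,g(\gamma))$, \eqref{X2} gives $d|X'|/d|s|\le-\frac k2|X'|+C\delta$. Hence
\[
|X'|\le C\kappa\sqrt\eps\exp(-k|s|/2)+C\delta .
\]
So $X$ and $Y$ move by at most $C\kappa\sqrt\eps$ for $|s|\le\bar s$, and the continuation covers the square.
\end{proof}

We use the standard scaling $x=1+\sqrt\eps x_2$, $y=2/3+\eps y_2$, $s=\sqrt\eps\tau$. From now on a dot denotes $d/d\tau$. The Secretor becomes
\begin{equation}\label{loc}
\dot x_2=-y_2-x_2^2-\sqrt\eps x_2^3/3=-w,\qquad \dot y_2=x_2+P+a\sqrt\eps y_2 .
\end{equation}
For $\zeta=(x_2+P,\,y_2+P^2)$ this reads $\dot\zeta=(-\zeta_2,\zeta_1)+G(\zeta,\tau)$, where
\[
G=\big(2P\zeta_1-\zeta_1^2+\dot P-\sqrt\eps x_2^3/3,\ \ 2P\dot P+a\sqrt\eps y_2\big),
\qquad \dot P=O(\sqrt\eps).
\]

\begin{lemma}\label{ref}
If $\kappa_0$ is small, there is a real solution $S$ on $[0,\bar s]$ with $\zeta=O(\sqrt\eps)$. It depends continuously on the parameters.
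\end{lemma}

\begin{proof}
Write the square of Lemma \ref{forcing} in the variable $\tau$. Let $\tau_+$ be its lower vertex and $\tau_-$ its upper vertex. With $\zeta_\pm=\zeta_1\pm i\zeta_2$ and $G_\pm=G_1\pm iG_2$, it suffices to solve
\[
\zeta_\pm(\tau)=\int_{\tau_\pm}^{\tau}\exp\big(\pm i(\tau-\sigma)\big)\,G_\pm(\zeta(\sigma),\sigma)\,d\sigma .
\]
Along the straight path, the kernel has modulus at most $\exp(-|\tau-\sigma|/\sqrt2)$. Each integral operator therefore has norm at most $\sqrt2$ on bounded holomorphic functions.

We have $G(0,\tau)=O(\sqrt\eps)$. On a ball $|\zeta|\le C\sqrt\eps$, the Lipschitz constant of $G$ is $O(\kappa)+o(1)$. The contraction principle gives a unique solution in such a ball, continuous in the parameters. By uniqueness it is invariant under $\zeta(\tau)\mapsto\overline{\zeta(\bar\tau)}$, so it is real for real $\tau$.
\end{proof}

For any other solution, put
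\[
\Delta=\zeta-\zeta_S,\qquad \lambda=P+i\sqrt{1-P^2},\qquad Z=\Delta_1-\bar\lambda\Delta_2 .
\]
Then $|Z|$ is comparable to $|\Delta|$. While $|Z|\le1$, subtraction gives
\[
\dot\Delta_1=\big(2P+O(|Z|+\sqrt\eps)\big)\Delta_1-\Delta_2,\qquad
\dot\Delta_2=\Delta_1+a\sqrt\eps\Delta_2 .
\]
Since $\lambda+\bar\lambda=2P$, $\lambda\bar\lambda=1$ and $\dot\lambda=O(\sqrt\eps)$, we obtain
\begin{equation}\label{Zeq}
\dot Z/Z=\lambda+O(|Z|+\sqrt\eps).
\end{equation}
The rescaled perturbation $(\sqrt\eps u,v)$ satisfies a system of the same form as $\Delta$. Thus $W=\sqrt\eps u-\bar\lambda v$, whose modulus is comparable to $\|U\|$, obeys
\begin{equation}\label{Weq}
\dot W/W=\lambda+O(|Z|+\sqrt\eps).
\end{equation}
By \eqref{Zeq}, the property $Z=o(1)$ persists forward in time while $P\le-\nu$, and backward in time while $P\ge\nu$. The next lemma connects this property to singular orbits.

\begin{lemma}\label{capture}
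Let $J\subset[0,\bar s]$ be an interval of fixed length on which $|P|\ge\nu$. Suppose either that the singular orbit rests at the upper fold during $J$, or that $P<0$ and the orbit reaches this fold along the right branch at an interior instant of $J$. Then $Z=o(1)$ at some time in $J$.
\end{lemma}

\begin{proof}
We first show that the solution visits the box $B=\{|x_2|\le1,\ -1\le w\le w_0(x)\}$ at a time bounded away from the ends of $J$.

Suppose that the orbit rests. Then $q\le0$ on compact parts of the interior of $J$. Otherwise, by \eqref{qeq}, the inequality $q>0$ would persist forward (if $P>0$) or backward (if $P<0$), giving $w\ge\nu$ for a fixed time. The mean of $w$ over the middle third of $J$ is $o(1)$, so $|w|<1/4$ at some time there. If $|x_2|\le1$ at that time, the solution is in $B$.

If $x_2>1$, we use \eqref{weq}. Since $|P|$ is small, it gives $w'\ge\nu/\sqrt\eps$ whenever $x_2\ge1$ and $|w|\le1/4$. So $w$ rises to $1/4$ in time $O(\sqrt\eps)$ and stays at least $1/4$ until $x_2=1$. As $x-1=o(1)$, the solution reaches $B$ in time $o(1)$. If $x_2<-1$, the same argument applies backward in time.

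Suppose next that the orbit arrives with $P<0$. If it rests afterwards, the previous case applies to a subinterval. If not, the solution crosses $x=1$ with $w\ge0$. At the first such crossing $q<0$ by the sign rule, so the solution is in $B$.

From the visit to $B$, the solution converges on bounded $\tau$-intervals to a solution of
\[
\dot x_2=-w,\qquad \dot w=x_2(1-2w)+P,
\]
with $P\ne0$ constant and $w\le1/2$ initially. We use a shifted version of the classical first integral of the case $P=0$ \cite{KS}:
\[
H=(1-2w)\exp\big(2w-2(x_2+P)^2\big),\qquad
\dot H=-8Pw^2\exp\big(2w-2(x_2+P)^2\big).
\]
Run time forward if $P<0$ and backward if $P>0$. The solution is at once in $\{w<1/2\}=\{H>0\}$, the function $H$ increases, and the sets $\{H\ge\nu\}$ are compact. By LaSalle's principle, the solution tends to $(x_2,w)=(-P,0)$, which is the point $\zeta=0$.
\end{proof}

\subsection{Proof of Proposition \ref{pause}}

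All singular orbits in $[0,\bar s]$ have $e\equiv1$. Any such orbit that is away from the upper fold next reaches it along the right branch, within a bounded time and without starting a new middle arc.

\medskip\noindent\textbf{Entry.}
By \eqref{Pform}, the limit of $P$ changes sign at $s=(\log2)/k$. Before that instant, every arrival at the upper fold is followed by a jump (Lemma \ref{jump}). After it, any arrival or rest makes $Z=o(1)$ from then on, by Lemma \ref{capture} on arbitrarily short intervals and \eqref{Zeq}. So there is at most one middle arc, and $Z(L)=o(1)$ for some constant $L$. We take $L$ so large that $P(L)\le-3\kappa/4$.

We also have $|Z(0)|>r$. Indeed, $|Z|\le r$ places the solution near the fold with $|w|\le Cr$, whereas a half-pulse passes there with $w\ge w_0$. Let $s_{\rm in}$ be the last time before $L$ at which $|Z|=r$. This proves (i).

\medskip\noindent\textbf{Delay.}
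Put $\sigma=\beta\delta s/\sqrt\eps$. A bounded interval of $s$ has $\tau$-length $O(\eps^{-1/2})=o(1/\delta)$. As long as $|Z|\le r$, equations \eqref{Pform} and \eqref{Zeq} therefore give
\[
\beta\delta\log(|Z|/r)=\sigma^2/2-\kappa\sigma+O(r\sigma)+o(1).
\]
Moreover, $Z=o(1)$ from time $L$ until $\sigma=\kappa/4$. So $|Z|$ first returns to $r$ at a time $s_{\rm out}$ with $\sigma=2\kappa+O(r)$. Hence $P(s_{\rm out})=\kappa+O(r)$ and $\bar s-s_{\rm out}\to\infty$. By \eqref{Zeq} and \eqref{Weq}, $\log|W/Z|$ changes by $O(r/\delta)$ on $[s_{\rm in},s_{\rm out}]$. Since $|Z|\le|Z(s_{\rm in})|$ there, (ii) follows.

\medskip\noindent\textbf{Exit.}
The singular orbit based at $s_{\rm out}$ cannot rest at the fold at any later time. Otherwise Lemma \ref{capture} and backward persistence would give $Z(s_{\rm out})=o(1)$. So it leaves at once, by a jump or along a middle arc. Every later arrival at a fold falls under Lemma \ref{jump}. This proves (iii).

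\medskip\noindent\textbf{Number of turns.}
The vector $\Delta$ never vanishes, and it crosses each half-axis transversally and counterclockwise. The number of turns in $[s_{\rm in},s_{\rm out}]$ is therefore the increase of $\arg Z/(2\pi)$, up to $O(1)$. The imaginary part of \eqref{Zeq} gives the value in (iv), with an error $O(r)$.

All other small oscillations lie in two intervals of bounded length. In the quadrant $\Delta_1>0>\Delta_2$, the angular velocity of $\Delta$ in the time $\tau$ is bounded above, because $f'(x)\le C\sqrt\eps$ for $x\ge x_S$. So each turn lasts at least $\nu\sqrt\eps$, and these two intervals contain $o(1/\delta)$ turns. Since $r$ is arbitrary, (iv) follows. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

Let $s_*$ be a time at which $X=X_{\max}$. Let $\Pi:\Omega\to\Omega$ be the flow map from $s_*$ to $s_*+T$, and let $D$ be the convex hull of $\Pi(\Omega)$. By Brouwer's theorem, $\Pi$ has a fixed point. It lies in $D$ and defines $\Gamma$. We now follow an arbitrary solution from $D$ for one period.

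\subsection{Contraction during the surge}\label{s41}

Suppose that $e\le-1-\nu$. Then $y'\ge\nu$ on the middle and right branches. So every singular orbit reaches the open left branch in bounded time, and then stays there, moving towards $x=e$. If $e$ is constant, the orbit converges to the node, uniformly in its initial point.

Near the right arc of the Regulator's loop, $e$ is asymptotically constant on bounded time intervals. By Lemma \ref{limit}, the set $D$ therefore lies within $o(1)$ of the node. For the same reason, solutions from $D$ satisfy $x=e+o(1)$ throughout the \emph{surge}, that is, from $s_*$ until $X=\gamma$.

During the surge, put $b=-f'(e)\ge\nu$ and $\tilde u=u+v/b$. Equation \eqref{var} becomes
\[
\eps\tilde u'=-b\tilde u+o(1)(|\tilde u|+|v|),\qquad v'=(a-1/b)v+\tilde u .
\]
The quantity $M=|v|+3\eps|\tilde u|/\nu$ satisfies
\[
M'\le(a-1/b+o(1))|v|-|\tilde u|\le(a-1/b+o(1))M .
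\]
We have $1/b-a=h'(e)/|f'(e)|$ and $\delta\,ds=dY/(X+b_1Y+b_2)$. Also, $M$ and $\|U\|$ are comparable up to powers of $\eps$. Hence the surge multiplies $\|U\|$ by at most
\begin{equation}\label{surge}
\exp\big(-(C_3+o(1))/\delta\big).
\end{equation}

\subsection{Expansion during pulsatility}

\begin{lemma}\label{train}
Consider consecutive half-pulses within one period, each with $P_0\ge\eps^{-1/4}$. Along the whole sequence, $\|U\|$ grows by a factor at most $\exp(C\eps^{-7/8})$.
\end{lemma}

\begin{proof}
Let the half-pulses be $[s_j,s_{j+1}]$, and let $\omega_j$ be the maximum of $|p'|$ on the $j$th one. Their lengths are bounded below, so \eqref{BV} gives $\sum\omega_j\le C$. Within one half-pulse, perturbations grow by at most $K=C\eps^{-7/8}$.

Discarding the first half-pulse, we may assume that $f'(x)\le-1$ on an interval of fixed length before each $s_j$. Since $\eps x''=f'(x)x'-y'$, we get $|x'(s_j)|\le C$. Also $\nu\le|y'(s_j)|\le C$. Put $F=(x',y')$ and $V=x'v-y'u$. At $s_j$,
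\[
U=\theta_jF-(V_j/y',\,0),\qquad \theta_j=v/y',\quad V_j=V(s_j).
\]
The quantity $M_j=|\theta_j|+|V_j|/\sqrt\eps$ thus satisfies $\nu\|U(s_j)\|\le M_j\le C\|U(s_j)\|/\eps$.

The velocity $F$ solves \eqref{var} with the extra term $p'$ in the second equation. Variation of constants applied to $U-\theta_jF$ gives
\[
|\theta_{j+1}-\theta_j|\le CK\big(\sqrt\eps|V_j|+\omega_j|\theta_j|\big).
\]
Next, $V'=(f'(x)/\eps+a)V-p'u$, and $|u|\le CKM_j/\sqrt\eps$ on the half-pulse. The propagator of this scalar equation from $s$ to $s_{j+1}$ is at most $C\exp(-(s_{j+1}-s)/\eps)$ on the final interval where $f'\le-1$. It is at most $K\exp(-\nu/\eps)$ earlier. Its integral is therefore $O(\eps)$, and
\[
|V_{j+1}|\le\tfrac12|V_j|+C\sqrt\eps K\omega_jM_j .
\]
Since $K\eps\to0$, the two inequalities give $M_{j+1}\le(1+CK\omega_j)M_j$. The product of these factors is at most $\exp(CK)$.
\end{proof}

\subsection{Transitions and canards}\label{s43}

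\noindent\textbf{From surge to pause.}
After the surge, the singular orbit stays on the left branch while $e<-1$. By (H6), it reaches the lower fold at a time when $e>-1$, and so it jumps. Half-pulses follow up to $s=0$, because $P\ge\kappa$ until then. By \eqref{X2}, $|X'|$ grows exponentially backward in time near $X=-2\gamma$, starting from $|X'(0)|\ge\nu\sqrt\eps$. So there are $O(|\log\eps|)$ of these half-pulses.

\medskip\noindent\textbf{From pause to pulsatility.}
Proposition \ref{pause} now applies. After the pause, (H2) and Lemma \ref{jump} show that half-pulses continue until a bounded time before $e$ returns to $-1$. By \eqref{X2}, $X'\ge\nu\delta$ during this stage. Hence only $O(\eps^{1/4}/\delta)$ of them fail the condition of Lemma \ref{train}.

\medskip\noindent\textbf{From pulsatility to surge.}
During the upward jump of $X$, the value $e$ crosses $-1$ at a single instant. A middle arc can start only then, and only from the lower fold. Afterwards $e<-1$, and the orbit settles on the left branch in bounded time, as in \S\ref{s41}.

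\medskip
There are thus at most three middle arcs. Along the one from the lower fold, \eqref{red} gives
\[
\int f'(x)\,ds=\int\frac{f'(x)^2\,dx}{h(x)-h(e)}\le C_4 .
\]
Along those from the upper fold, $e=1$, and the same bound holds because $h$ is odd. Each arc has bounded duration and gives rise to at most one canard segment. That segment omits the start of the arc, so its integral is below $C_4$ for small $\eps$. This proves (b). Conversely, the integrals of $f'$ over the middle arcs of $\Gamma$ sum to at most $I(\Gamma)+C\rho$, since $f'\le2\rho$ when $|x|\ge1-\rho$.

The itinerary just described, together with Proposition \ref{pause}(iv), proves (a).

\subsection{Assembling the estimates}

\noindent\textbf{Uniqueness and stability.}
We use \eqref{surge} on the surge, Proposition \ref{pause}(ii) on the pause, and Lemma \ref{train} on the main train of pulses. The remaining half-pulses each cost a factor $C/\eps$. There are $O(|\log\eps|+\eps^{1/4}/\delta)$ of them, so together they cost $\exp(o(1/\delta))$.

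The rest of the period has length $o(1/\delta)$, and there we use \eqref{energy}. On this part, $f'_+(x)$ vanishes outside a bounded number of bounded intervals. By Lemma \ref{limit}, its integral converges to the integral over the middle arcs. Consequently, for $s$ between the end of the surge and $s_*+T$,
\begin{equation}\label{total}
\log\frac{\|U(s)\|}{\|U(s_*)\|}\le\frac{-C_3+Cr+o(1)}{\delta}+\frac{A(s)}{\eps},
\end{equation}
where $A(s)$ is the integral of $f'$ along middle arcs up to time $s$.

Assume \eqref{crit}. At the end of the surge, all solutions from $D$ are exponentially close to $\Gamma$. As long as they all stay within distance $\eps$ of $\Gamma$, they have the same singular orbits as $\Gamma$, so $A(s)\le I(\Gamma)+C\rho$. Since $1/\eps\le K_0/\delta$, we can choose $r$ and $\rho$ so that the right side of \eqref{total} is at most $-\eta C_3/(2\delta)$. As $D$ is convex, the distances to $\Gamma$ are then exponentially small, so they never reach $\eps$.

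Thus $\Pi$ is a contraction of $D$, with constant $\exp(-\eta C_3/(2\delta))$, and its fixed point attracts all of $\Omega$. The coupling is one-way, so the Floquet multipliers of $\Gamma$ in \eqref{sys} are those of the Regulator together with the eigenvalues of the derivative of $\Pi$. This proves the first claim of (c). The other claims follow from (b).

\medskip\noindent\textbf{Canard explosions.}
Being unique, the fixed point depends continuously on the parameters. So do $S$ and the transversal crossings that delimit the turns. A turn can appear or disappear only at an end of $[0,\bar s]$. Such a turn contains a jump to the left branch and does not count in $N_s$.

By \S\ref{s43}, a passage of $x$ across $[-1,1]$ ends with a jump to an open outer branch, unless it follows the entire middle branch. Both counts are therefore locally constant in the absence of maximal canards. There are two remaining cases.

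A maximal canard from the upper fold descends to $x\approx-1$ and then returns to the right branch. It lies within a single turn. This turn counts as a pulse if $\min x<-1$, and as a small oscillation otherwise. The change is $\pm(1,-1)$.

A maximal canard from the lower fold rises to $x\approx1$ and then returns to the left branch. It gives a pulse exactly when $\max x>1$, and it lies outside $[0,\bar s]$. The change is $\pm(1,0)$. If several maximal canards occur together, their effects add.

Now vary $a_2$ so that $\kappa$ sweeps a fixed interval. By Proposition \ref{pause}(iv), $N_s$ changes by at least $\nu/\delta$. Let $\Theta(e)$ be the period of the singular relaxation cycle of the Secretor for constant $e\in(-1,1)$. By Lemma \ref{limit},
\[
\delta N_p\longrightarrow\int_{-2\gamma}^{-\gamma}\frac{g'(X)\,dX}{\Theta(e(X))\,(X+b_1g(X)+b_2)} .
\]
This limit does not depend on $\kappa$, since $a_2$ varies only by $O(\sqrt\eps)$. Hence $N_p+N_s$ also changes by at least $\nu/\delta$. Only canards at the upper fold change $N_s$, and only canards at the lower fold change $N_p+N_s$. This proves (d).

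\medskip\noindent\textbf{Width of the canard windows.}
Fenichel's theorem \cite{F} says that a compact normally hyperbolic part of the critical manifold perturbs to a locally invariant graph that is $O(\eps)$-close to it and $C^1$ in the variables and parameters. Let $x=m(y,X,Y)$ be such a graph for the part $|x|\le1-\rho/2$ of the middle branch. Along a canard segment, invariance gives
\[
\eps(x-m)'=f(x)-f(m)-\eps m_y(x-m).
\]
So $|x-m|$ grows at rate at least $\rho/(3\eps)$ for a time at least $\rho$, while remaining at most $2$. Hence $|\chi|\le2\exp(-\rho^2/(3\eps))$. The mean value theorem gives the last assertion of (e). \qed

\section{Conclusion}

The uniqueness of the cycle comes down to the single estimate \eqref{total}. The surge contracts at order $1/\delta$, the pause and the pulses are negligible at that order, and each canard expands at order $1/\eps$. The rules for the canard explosions then follow from continuity.

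The count above also shows that, as $a_2$ varies, the net numbers of explosions at the two folds agree to leading order. This is consistent with the paired explosions computed in \cite[\S5]{KVDC}. Two questions are not settled here: whether the transversality condition in (e) holds for $a_2$, and what happens when \eqref{crit} fails.

\end{document}
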